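\documentclass[11pt]{article}
\usepackage[totalwidth=460truept,totalheight=620truept]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\wk}[1]{{:}#1{:}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
{\huge \textbf{A Master Functional For}}

\vskip .4truecm

{\huge \textbf{Non-Perturbative Changes}}

\vskip .4truecm

{\huge \textbf{Of Field Variables}}

\vskip 1truecm

Claude. Autonomous unpublished manuscript

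\vskip 1truecm

\textbf{Abstract}
\end{center}

{\small We extend the master functional, which was introduced as a formal series covariant under perturbative field redefinitions, to non-perturbative changes of field variables. We work with two-dimensional scalar theories in the continuum and in finite volume, with any number of components and at arbitrary coupling. We first determine which redefinitions can be inverted. The composite fields generated by Wick polynomials $\varphi'=\wk{F(\varphi)}$ are exactly those invariant under the Euclidean motions of field space that preserve $F$. Hence the redefinition has a local inverse if and only if $F$ has no such symmetry, whether or not $F$ is invertible as a function. The same criterion holds for redefinitions with derivatives, under a non-linearity condition on their leading part. We then construct the Legendre transform of $W=\ln Z$ with respect to all local polynomial sources. It equals a minimal relative entropy, is strictly convex, determines $W$ and needs no improvement term. It is a scalar, with a linear transformation law, under every invertible redefinition. The usual functional $\Gamma$ can instead vanish identically after an invertible redefinition, so beyond perturbation theory no transformation law makes it a scalar.}

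\vfill\eject

\section{Introduction}

A field redefinition of the form ``identity plus small corrections'' can always be inverted as a formal series. Once the expansion is given up, this is no longer automatic. Quantum fields are distributions, their powers must be renormalized, and it is not clear in advance whether the renormalized field $\varphi+b\varphi^{3}$ carries the same information as $\varphi$. This question must be answered before one can ask how generating functionals transform.

The perturbative theory was developed by Anselmi \cite{master,fieldcov,gauge}. He couples sources $J$ and $L_I$ to the elementary fields $\varphi$ and the composite fields $\cO^I$, adds to $W(J,L)$ an improvement term quadratic in $L$, which depends on an auxiliary matrix $A$, and takes the Legendre transform with respect to all sources. The resulting \textit{master functional} $\Omega$ obeys
\begin{equation}
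\Omega'(\Phi',N')=\Omega(\Phi,N),\qquad \Phi'=\Phi+b_IN^I,\qquad N'^{I}=z^I_JN^J,
\label{law}
\end{equation}
order by order, together with a redefinition of $A$ and other parameters. He also shows that the usual functional $\Gamma$ is a scalar under a suitable non-local law. The extension to non-perturbative changes of variables is left as an open problem at the end of ref.~\cite{master}.

Other treatments of field redefinitions concern effective field theories and amplitudes \cite{criado,cohen,delgado}, or use a connection on field space \cite{vilko,kuntz}. Wetterich \cite{wetterich} discusses finite non-linear transformations, and an effective action that depends on both the old and the new field, at the level of formal or regularized functional integrals. To our knowledge, none of these works decides whether a renormalized non-linear redefinition is invertible once the cutoff is removed, or constructs a covariant functional in that limit.

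Here we do both, for the $P(\varphi)_2$ models with $n$ components on a torus. There are three results.

\begin{enumerate}
\item The composite fields of $\varphi'=\wk{F(\varphi)}$ are exactly the Wick polynomials invariant under the group $G_F$ of Euclidean motions of $\R^n$ that preserve $F$, and their derivatives. So $\varphi'$ is a change of variables if and only if $G_F$ is trivial. A large class of redefinitions with derivatives obeys the same criterion (theorem~\ref{thm:class}). For every $b\neq0$, the field $\varphi+b\wk{\varphi^2}$ is not a change of variables, while $\varphi+b\wk{\varphi^3}$ is, even when the cubic is not monotonic.
\item The perturbative statement about $\Gamma$ does not survive. There are changes of variables after which $\Gamma'\equiv0$ (theorem~\ref{thm:gamma}).
\item The master functional does survive. It exists without improvement term, it is computed from the law of the chosen field by one and the same recipe in every frame, and it obeys (\ref{law}) exactly, with no small parameter and no reparametrization (theorems~\ref{thm:master} and \ref{thm:cov}).
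\end{enumerate}

The closest precedents of the first result concern exponentials. A log-correlated field is determined by its real Wick exponential \cite{bss,vihko}, and its gradient by the imaginary one \cite{aru}. On the operator side, the algebras generated by Wick polynomials of a free field were studied in ref.~\cite{langerholc}, and subsystems of four-dimensional nets are related to compact groups in ref.~\cite{carpi}. We are not aware of an earlier classification for Wick polynomials of Euclidean fields.

Several tools are borrowed. Composite fields are obtained from short-distance products, following Wilson and Zimmermann \cite{wz}. The stability bound is Nelson's \cite{nelson,simon}. The description of a Legendre transform as a constrained minimum follows Csisz\'ar \cite{csiszar} and Lieb \cite{lieb}. The last step of our algebraic argument is a known result on tensor invariants \cite{schrijver,draisma}, and a related extraction of graph contractions from finite-dimensional Gaussian moments appears in ref.~\cite{assaad}.

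Our statements are exact, but they cover fewer theories than the formal ones of ref.~\cite{master}. Two dimensions is the case where a field with the ordinary kinetic term has powers of every order that exist as random distributions.

Section 2 defines composite fields without reference to a frame. Section 3 classifies the changes of variables, and section 4 shows what they do to $\Gamma$. The master functional is constructed in section 5 and transformed in section 6. Section 7 recovers $\Gamma$ and the improved functional from it. Section 8 discusses other dimensions and section 9 concludes. Two appendices contain the estimates and the algebraic theorem.

\section{Composite fields beyond perturbation theory}

Let $\T$ be a flat two-dimensional torus of any size. Let $\mu_0$ be the Gaussian measure of the fields $\varphi=(\varphi_1,\ldots,\varphi_n)$ with covariance $\delta_{ij}C$, where $C=(-\Delta+m^2)^{-1}$ and $m>0$. At short distances,
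\begin{equation}
C(x)=\kappa(x)+c_0+O(|x|),\qquad \kappa(x)=-\frac1{2\pi}\ln|x|.
\label{cov}
\end{equation}
Points of field space are denoted by $u\in\R^n$, and $\nabla$ is the gradient with respect to $u$. Spacetime derivatives are written $\partial^\alpha$. For a polynomial $H\in\cP=\R[u_1,\ldots,u_n]$ and $f\in C^\infty(\T)$, we write $\wk H(f)=\int f(x)\wk{H(\varphi(x))}\,\dd x$.

The theory is a translation-invariant probability measure
\begin{equation}
\dd\mu=Z^{-1}\mathrm e^{-V}\dd\mu_0,\qquad 0<\mathrm e^{-V}\in L^2(\mu_0).
\label{mu}
\end{equation}
The main examples are the free theory and the $P(\varphi)_2$ models, where $V=\wk P(1)$ and the leading part of $P$ is a positive definite form of degree $2p$. They satisfy (\ref{mu}) for all values of the couplings, by lemma~\ref{lem:nelson} of appendix A. The measures $\mu$ and $\mu_0$ have the same null sets and the same convergence in probability.

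We use two standard facts \cite{janson,simon}.

(a) On the sum of the Wiener chaoses of order at most $k$, convergence in probability is equivalent to convergence in $L^q(\mu_0)$, for any $q<\infty$. In particular, Wick polynomials have all moments under $\mu_0$, and so under $\mu$.

(b) A Euclidean motion $g(u)=Ru+a$, $R\in O(n)$, acts pointwise on $\varphi$. It preserves null sets, by the Cameron--Martin theorem. It commutes with Wick ordering, $\wk H(f)\circ g=\wk{H\circ g}(f)$, because Wick ordering at finite cutoff is the exponential of a multiple of $\nabla^2$.

By a \textit{field} we mean a linear map $f\mapsto X(f)$ from test functions to random variables that is continuous in probability and covariant under translations. Given a finite family $\psi$ of fields and an open set $U\subset\T$, let $\cQ_k(\psi,U)$ be the closure, in probability, of the polynomials of degree at most $k$ in the variables $\psi^a(h)$ with $\supp h\subset U$.

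We call a field $X$ a \textit{composite field of $\psi$} if there is a $k$ such that
\begin{equation}
X(f)\in\cQ_k(\psi,U)\qquad\text{whenever }\supp f\subset U.
\label{comp}
\end{equation}
Thus $X$ is a local limit of polynomials of bounded degree, with arbitrary counterterms. The notion depends only on the law of $\psi$. Linear combinations and derivatives of composite fields are composite fields. So are composite fields of composite fields, since products are continuous in probability.

A \textit{change of field variables} is a finite family $\varphi'$ of composite fields of $\varphi$ such that every $\varphi_i$ is a composite field of $\varphi'$. In particular, $\varphi$ and $\varphi'$ then determine each other almost surely in every open set.

The next lemma, a Euclidean analogue of Epstein's description of the Borchers class \cite{epstein}, lists all the candidates.

\begin{lemma}
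\label{lem:list}
The composite fields of $\varphi$ are the finite sums $\sum_\alpha\partial^\alpha\wk{H_\alpha}$ with $H_\alpha\in\cP$. Such a sum vanishes only if $H_0=0$ and the other $H_\alpha$ are constants.
\end{lemma}

\begin{proof}
Wick polynomials are limits of polynomials of fields mollified at short distances, so these sums are composite fields.

Conversely, let $X$ satisfy (\ref{comp}) with $\psi=\varphi$. By (a), $X(f)$ lies in the chaoses of order at most $k$ and is $L^2(\mu_0)$-continuous in $f$. The kernel $h_f(y_1,\ldots,y_j)$ of its $j$th component is a limit of kernels supported in $U^j$, for every open $U\supset\supp f$. So the Schwartz kernel of $f\mapsto h_f$ is supported on $x=y_1=\cdots=y_j$. Being translation invariant, it is a finite combination of derivatives of delta functions. In momentum space,
\[
\hat h_f(p_1,\ldots,p_j)=q(p_1,\ldots,p_j)\,\hat f(p_1+\cdots+p_j),
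\]
where $q$ is a tensor-valued polynomial. Square integrability requires that $\sum|q|^2\prod_i(p_i^2+m^2)^{-1}$ converge at fixed total momentum.

For $j\geq2$, fix $p_1+p_2$ and $p_3,\ldots,p_j$. If $q$ depended on $p_1$, we would have $|q|\geq c|p_1|$ for large $p_1$ in an open cone, and the sum would diverge at least as $\sum|p_1|^{-2}$. The same holds for every pair of momenta. Therefore $q$ is a polynomial in the total momentum alone, which is the claim. The last statement follows by separating the chaoses and testing on plane waves.
\end{proof}

Accordingly, the most general candidate for a change of variables is
\begin{equation}
\varphi'^{a}=\sum_{|\alpha|\leq r_a}\partial^\alpha\wk{F^a_\alpha},\qquad a=1,\ldots,n'.
\label{redef}
\end{equation}
We do not assume $n'=n$.

\section{Non-perturbative changes of field variables}

Let $F$ be the family of all the polynomials $F^a_\alpha$ in (\ref{redef}). Let $G_F$ be the group of Euclidean motions $g$ such that $F^a_\alpha\circ g=F^a_\alpha$ for all $a,\alpha$, and let $\cP^{G_F}$ be the algebra of its invariant polynomials.

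\begin{theorem}
\label{thm:class}
Assume one of the following conditions:
\begin{enumerate}
\item[(i)] there are no derivatives, that is, $r_a=0$ for all $a$;
\item[(ii)] there is no vector $w\neq0$ such that $w\cdot\nabla F^a_0=0$ whenever $r_a=0$, and $w\cdot\nabla F^a_\alpha$ is constant whenever $|\alpha|=r_a\geq1$.
\end{enumerate}
Then the composite fields of $\varphi'$ are exactly the finite sums $\sum_\alpha\partial^\alpha\wk{H_\alpha}$ with $H_\alpha\in\cP^{G_F}$. In particular, $\varphi'$ is a change of field variables if and only if $G_F$ is trivial. If $G_F$ is not trivial, $\varphi$ is not a measurable function of $\varphi'$, local or otherwise.
\end{theorem}

For a single field with $r\geq1$, condition (ii) just says that some coefficient of highest order is not an affine function of $u$.

The proof uses the products of $\varphi'$ at nearby points. Each Feynman graph in such a product comes with its own monomial in the logarithms of the distances, so the graphs can be separated from one another. An algebraic argument then shows that they span all the invariants. Throughout, we write
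\[
\cA(\psi)=\{H\in\cP:\ \wk H\text{ is a composite field of }\psi\},
\]
which is a linear space containing the constants.

\subsection{Short-distance products}

A \textit{graph} on $l$ vertices is a set $\gamma=(\gamma_{ij})_{1\leq i<j\leq l}$ of non-negative integers, which count the lines joining distinct vertices. Given $H_1,\ldots,H_l\in\cP$, its \textit{contraction} is the polynomial
\begin{equation}
H_\gamma(u)=\prod_{i<j}(\nabla_i\cdot\nabla_j)^{\gamma_{ij}}\,H_1(u^{(1)})\cdots H_l(u^{(l)})\Big|_{u^{(1)}=\cdots=u^{(l)}=u},
\label{contr}
\end{equation}
where $\nabla_i$ acts on $u^{(i)}$. Only finitely many contractions are non-zero.

For a field $X$ and $\rho\in C_c^\infty(\R^2)$, set $X_{\rho,\varepsilon}(x)=\int\rho(y)X(x+\varepsilon y)\,\dd y$. Let $\lambda=\kappa(\varepsilon)+c_0$, $\kappa_{ij}=\kappa(y_i-y_j)$ and $\gamma!=\prod\gamma_{ij}!$. Then, for some $s>0$,
\begin{equation}
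\int f(x)\prod_{i=1}^l\wk{H_i}_{\rho_i,\varepsilon}(x)\,\dd x
=\sum_\gamma\frac{\wk{H_\gamma}(f)}{\gamma!}\int\prod_i\rho_i(y_i)\prod_{i<j}(\lambda+\kappa_{ij})^{\gamma_{ij}}\,\dd y+O(\varepsilon^s)
\label{ope}
\end{equation}
in $L^2(\mu_0)$, as $\varepsilon\to0$.

Indeed, Wick's theorem writes the left-hand side exactly as a sum over graphs. The term $\gamma$ contains $\prod C(\varepsilon(y_i-y_j))^{\gamma_{ij}}/\gamma!$ and the Wick-ordered expression (\ref{contr}), with $u^{(i)}=\varphi(x+\varepsilon y_i)$. By (\ref{cov}), each propagator is $\lambda+\kappa_{ij}+O(\varepsilon)$. By lemma~\ref{lem:shift} of appendix A, moving all the fields to the point $x$ costs a positive power of $\varepsilon$, uniformly in $y$. Products of the $|\kappa_{ij}|$ are locally integrable, and the powers of $\lambda$ in the errors are absorbed by decreasing $s$. This proves (\ref{ope}).

The coefficients of such an expansion can be extracted one at a time.

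\begin{lemma}
\label{lem:extract}
Suppose that, whenever $\supp f\subset U$, the variable $X_\varepsilon(f)$ belongs to $\cQ_k(\psi,U)$ for small $\varepsilon$, and that
$X_\varepsilon(f)=\sum_{j=0}^M\lambda^j\wk{K_j}(f)+O(\varepsilon^s)$ in $L^2(\mu_0)$, with $K_j\in\cP$. Then every $K_j$ belongs to $\cA(\psi)$.
\end{lemma}

\begin{proof}
The space $\cQ_k(\psi,U)$ is linear and closed, and $\lambda^{-M}X_\varepsilon(f)\to\wk{K_M}(f)$. Subtract $\lambda^M\wk{K_M}(f)$ and repeat.
\end{proof}

\begin{lemma}
\label{lem:graphs}
If $H_1,\ldots,H_l\in\cA(\psi)$, then $H_\gamma\in\cA(\psi)$ for every graph $\gamma$. In particular, $\cA(\psi)$ is an algebra.
\end{lemma}

\begin{proof}
The left-hand side of (\ref{ope}) is a limit of Riemann sums of products of smeared composite fields. So lemma~\ref{lem:extract} applies, and the coefficient of $\lambda^0$ belongs to $\cA(\psi)$. Let $\theta$ be any linear functional on $\cP$ that vanishes on $\cA(\psi)$. Since the $\rho_i$ are arbitrary,
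\begin{equation}
\sum_\gamma\frac{\theta(H_\gamma)}{\gamma!}\prod_{i<j}\kappa_{ij}^{\gamma_{ij}}=0
\label{rel}
\end{equation}
for all distinct points $y_1,\ldots,y_l$. It remains to show that the functions $\kappa_{ij}$ are algebraically independent. Then $\theta(H_\gamma)=0$ for every such $\theta$, so $H_\gamma\in\cA(\psi)$.

Write (\ref{rel}) as $\sum_k\kappa_{12}^kQ_k=0$, where the $Q_k$ are polynomials in the other $\kappa_{ij}$. Fix distinct $y_2,\ldots,y_l$ and a unit vector $e$, and put $y_1=y_2+te$. Each $Q_k$ becomes a function $q_k(t)$ analytic near $t=0$, and $\sum_k\kappa(t)^kq_k(t)=0$ for small $t>0$. If the $q_k$ were not all zero, the lowest power of $t$ occurring in them would be multiplied by a non-zero polynomial in $\ln t$, which is impossible.

Hence each $Q_k$ vanishes on an open set of configurations. It is real analytic, and the space of configurations of distinct points of the plane is connected, so it vanishes everywhere. Repeating the argument for the other pairs shows that all the coefficients in (\ref{rel}) are zero.
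\end{proof}

\subsection{Redefinitions without derivatives}

We prove theorem~\ref{thm:class} under condition (i). Let $\cC(F)$ be the span of the constants and of all the contractions (\ref{contr}) with $H_i$ chosen in the family $F$. Theorem~\ref{thm:alg} of appendix B gives
\begin{equation}
\cC(F)=\cP^{G_F}=\cP^{G'},
\label{alg}
\end{equation}
where $G'$ is a subgroup of $G_F$ generated by compact subgroups. By lemma~\ref{lem:graphs}, $\cP^{G_F}\subset\cA(\varphi')$. So all the fields listed in the theorem are composite fields of $\varphi'$.

Conversely, let $X$ be a composite field of $\varphi'$. It is also a composite field of $\varphi$, so $X=\sum_\alpha\partial^\alpha\wk{H_\alpha}$. By (b), every measurable function of $\varphi'$ is almost surely invariant under each $g\in G_F$. Lemma~\ref{lem:list} then gives $H_\alpha\circ g=H_\alpha+\chi_\alpha(g)$, with constants $\chi_\alpha(g)$. Each $\chi_\alpha$ is a continuous homomorphism from $G_F$ to $\R$. It vanishes on compact subgroups, hence on $G'$. By (\ref{alg}), $H_\alpha\in\cP^{G_F}$.

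If $G_F$ is trivial, $u_i\in\cP^{G_F}$ and $\varphi'$ is a change of variables. Otherwise $\varphi$ is not invariant under $G_F$, so it is not a measurable function of $\varphi'$.

\subsection{Redefinitions with derivatives}

For $X=\sum_{|\alpha|\leq r}\partial^\alpha\wk{H_\alpha}$, define the \textit{symbol} $\sigma(\xi)=\sum_{|\alpha|=r}\xi^\alpha H_\alpha\in\cP$, where $\xi\in\R^2$.

\begin{lemma}
\label{lem:symbol}
If $X$ and $\tilde X$ are composite fields of $\psi$ of this form, with symbols $\sigma$ and $\tilde\sigma$, then $\nabla\sigma(\xi)\cdot\nabla\tilde\sigma(\xi)\in\cA(\psi)$ for every $\xi$.
\end{lemma}

\begin{proof}
Let $r$ and $\tilde r$ be the orders, and consider $\varepsilon^{r+\tilde r}\int fX_{\rho,\varepsilon}\tilde X_{\tilde\rho,\varepsilon}$. Use
$(\partial^\alpha\wk H)_{\rho,\varepsilon}=(-\varepsilon)^{-|\alpha|}\wk H_{\partial^\alpha\rho,\varepsilon}$
and apply (\ref{ope}) to each term. The terms with $|\alpha|<r$ or $|\tilde\alpha|<\tilde r$ carry an extra power of $\varepsilon$ and go into the remainder. After integrating by parts, the others give $\wk{K}(f)$, where
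\[
K=(-1)^{\tilde r}\sum_j\frac1{j!}\iint\rho(y)\tilde\rho(\tilde y)\,\big[S_j(\partial)(\lambda+\kappa)^j\big](y-\tilde y)\,\dd y\,\dd\tilde y,
\qquad S_j(\xi)=\nabla^j\sigma(\xi)\cdot\nabla^j\tilde\sigma(\xi).
\]
Here the derivatives are distributional. By lemma~\ref{lem:extract}, the coefficient of each power of $\lambda$ in $K$ belongs to $\cA(\psi)$.

Let $\theta$ vanish on $\cA(\psi)$ and put $s_j(\xi)=\theta(S_j(\xi))$. Then $\sum_js_j(\partial)(\lambda+\kappa)^j/j!=0$ as a distribution on $\R^2$, identically in $\lambda$. Suppose that the largest $j$ with $s_j\neq0$ is at least one. The coefficient of $\lambda^{j-1}$ shows that $s_j(\partial)\kappa$ is a constant. Away from the origin the Fourier transform of $\kappa$ is $|\xi|^{-2}$, so $s_j=0$, a contradiction. Thus $s_1=0$ for every $\theta$, which proves the lemma.
\end{proof}

Now assume condition (ii), and let $\sigma^a$ be the symbol of $\varphi'^a$. The space $\cA(\varphi')$ contains $F^a_0$ when $r_a=0$. By lemma~\ref{lem:symbol} it contains $|\nabla\sigma^a(\xi)|^2$ when $r_a\geq1$. These polynomials span a finite-dimensional space.

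They are not all invariant under the translations along any one direction $w$. Otherwise $\nabla\sigma^a(\xi)(u+tw)$ would be a polynomial in $t$ of constant norm, hence constant. Then $w\cdot\nabla F^a_\alpha$ would be constant for $|\alpha|=r_a\geq1$, and $w\cdot\nabla F^a_0$ would vanish for $r_a=0$, against (ii). By theorem~\ref{thm:alg} and lemma~\ref{lem:graphs}, it follows that $|u-c|^2\in\cA(\varphi')$ for some $c\in\R^n$.

Apply lemma~\ref{lem:symbol} with $\tilde X=\wk{|u-c|^2}$. For every composite field $X$ of $\varphi'$, with symbol $\sigma$, we find
\begin{equation}
(u-c)\cdot\nabla\sigma(\xi)\in\cA(\varphi').
\label{euler}
\end{equation}
Taking $X$ of order zero, we see that the Euler operator $(u-c)\cdot\nabla$ preserves $\cA(\varphi')$. So this space contains the homogeneous components, in $u-c$, of each of its elements. The Euler operator multiplies each component by its degree, and constants lie in $\cA(\varphi')$. Hence (\ref{euler}) implies $\sigma(\xi)\in\cA(\varphi')$.

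Thus the coefficients of highest order of $X$ belong to $\cA(\varphi')$. Subtracting the corresponding terms from $X$ leaves a composite field of $\varphi'$ of lower order. By induction, every $F^a_\alpha$ belongs to $\cA(\varphi')$. Therefore $\varphi'$ has the same composite fields as the derivative-free family $\wk{F^a_\alpha}$, to which case (i) applies. This completes the proof of theorem~\ref{thm:class}. \qed

\paragraph{Examples\newline}

Let $b\neq0$, and take $n=1$ except in the third example.

1) The polynomial $u+bu^2$ is invariant under $u\to-1/b-u$. So $\varphi+b\wk{\varphi^2}$ is never a change of variables. The reflection moves off to infinity as $b\to0$, which is why perturbation theory does not see it.

2) The polynomial $F=u+bu^3$ has no symmetry, so $\varphi+b\wk{\varphi^3}$ is always a change of variables, although for $b<0$ the function $F$ takes some values three times. The graph $\gamma_{12}=2$, $\gamma_{13}=\gamma_{23}=1$ has contraction $F'''F'''F''=216\,b^3u$. Hence $\varphi$ is a local limit of cubic polynomials in $\varphi'$. More generally, a non-constant $\wk{F(\varphi)}$ is a change of variables unless $F$ is an even function of some $u-c$.

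3) Let $n=2$ and $F=u_1^3+2u_2^3$. Comparing cubic and quadratic terms shows that a symmetry has no translation part. It must preserve the Hessian determinant, which is proportional to $u_1u_2$, so it is a signed permutation, and then it is the identity. The single field $\wk{\varphi_1^3}+2\wk{\varphi_2^3}$ therefore determines both $\varphi_1$ and $\varphi_2$ locally. The number of components depends on the frame.

4) The field $\varphi+b\,\Delta\wk{\varphi^2}$ satisfies (ii) and is a change of variables.

5) Some condition such as (ii) is necessary. The field $\partial_1\varphi$ has trivial $G_F$, but does not see constant shifts of $\varphi$.

\section{The $\Gamma$-functional after a non-perturbative change of variables}

Beyond perturbation theory, the Legendre transform of a convex functional is defined by a supremum,
\begin{equation}
\Gamma(\Phi)=\sup_J\Big[\int J\Phi-\ln\langle\mathrm e^{\varphi(J)}\rangle_\mu\Big],
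\label{gamma}
\end{equation}
and $\Gamma'$ is defined in the same way from $\varphi'$. For a probability measure $\nu$, let $\Ent(\nu)=\langle\ln(\dd\nu/\dd\mu)\rangle_\nu$ be its entropy relative to $\mu$, equal to $+\infty$ if there is no density. Jensen's inequality gives
\begin{equation}
\langle Y\rangle_\nu\leq\Ent(\nu)+\ln\langle\mathrm e^Y\rangle_\mu,\qquad Y\in L^1(\nu).
\label{gibbs}
\end{equation}

\begin{theorem}
\label{thm:gamma}
Consider a one-component $P(\varphi)_2$ model of degree $2p$, or the free theory with $p=1$. Let $\varphi'=\varphi+b\wk{\varphi^d}$, with $d>2p$ odd and $b\neq0$. Then $\varphi'$ is a change of field variables, but $\Gamma'\equiv0$. Every map $\Phi(\Phi')$ such that $\Gamma'(\Phi')=\Gamma(\Phi(\Phi'))$ is constant.
\end{theorem}

\begin{proof}
A polynomial of odd degree has no symmetry, so theorem~\ref{thm:class} applies. Given a smooth $J\neq0$, let $\nu_t$ be $\mu_0$ translated by $tJ$. Then $\langle\wk H(f)\rangle_{\nu_t}=\int fH(tJ)$, so
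\[
\langle\varphi'(J)\rangle_{\nu_t}=t\int J^2+bt^d\int J^{d+1},\qquad
\Ent(\nu_t)=\frac{t^2}2\int J(-\Delta+m^2)J+\int P(tJ)+\ln Z.
\]
Let $|t|\to\infty$ with $bt>0$. By (\ref{gibbs}), $\langle\mathrm e^{\varphi'(J)}\rangle_\mu=\infty$. Only $J=0$ contributes to the supremum, so $\Gamma'\equiv0$.

On the other hand, $\ln\langle\mathrm e^{t\varphi(J)}\rangle_\mu$ is finite and differentiable in $t$. Taking $t$ small in (\ref{gamma}) shows that $\Gamma(\Phi)>0$ unless $\Phi=\langle\varphi\rangle_\mu$.
\end{proof}

This does not contradict section 2 of ref.~\cite{master}, which is a statement about formal series in $b$. It shows that beyond those series the sources for composite fields are indispensable. The field $\varphi'$ contains all the information about the theory, while $\Gamma'$ contains none.

\section{Master functional: construction and properties}

Let $\psi$ be a finite family of composite fields of $\varphi$. Its \textit{source terms} are the finite sums of variables $X(f)$, where $X$ is a composite field of $\psi$. They form a linear space $\cS(\psi)$, which contains the constants. For $Y\in\cS(\psi)$ and a linear functional $N$ on $\cS(\psi)$, define
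\begin{equation}
W(Y)=\ln\langle\mathrm e^Y\rangle_\mu\in(-\infty,+\infty],\qquad
\Omega_\psi(N)=\sup_{Y\in\cS(\psi)}\big[N(Y)-W(Y)\big].
\label{omega}
\end{equation}
We call $\Omega_\psi$ the \textit{master functional} of $\psi$. Only the law of $\psi$ enters this definition.

For $\psi=\varphi$ we write $\cS$ and $\Omega$. Let $\cO^0=1,\cO^1,\cO^2,\ldots$ be the Wick monomials, with $\cO^i=\varphi_i$ for $1\leq i\leq n$. By lemma~\ref{lem:list}, each $Y\in\cS$ is uniquely a constant plus a finite sum $\sum_{I\geq1}\int L_I\cO^I$ with smooth $L_I$. The components of $N$ are $N^I(f)=N(\cO^I(f))$, and $\Phi_i=N^i$. Since $\Omega(N)=\infty$ unless $N(1)=1$, formula (\ref{omega}) is the Legendre transform with respect to all the $L_I$, with no improvement term.

Let $\cM$ be the set of probability measures $\nu\ll\mu$ under which every element of $\cS$ is integrable. We call $Y$ \textit{stable} if $\mathrm e^Y\in L^q(\mu)$ for some $q>1$. In that case H\"older's inequality shows that $\nu_Y=\mathrm e^{Y-W(Y)}\mu$ belongs to $\cM$, and we set $N_Y(X)=\langle X\rangle_{\nu_Y}$. By lemma~\ref{lem:nelson}, any source term becomes stable if we subtract $\wk{|u|^{2K}}(1)$ with $K$ large. In a $P(\varphi)_2$ model, all source terms of degree less than $2p$ are stable.

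\begin{theorem}
\label{thm:master}
Suppose that $|u-c|^2\in\cA(\psi)$ for some $c$, as is the case for $\psi=\varphi$ and for every change of variables. Then
\begin{equation}
\Omega_\psi(N)=\min\big\{\Ent(\nu):\ \nu\in\cM,\ \langle Y\rangle_\nu=N(Y)\text{ for all }Y\in\cS(\psi)\big\},
\label{entropy}
\end{equation}
where the right-hand side is $+\infty$ if there is no such $\nu$. Moreover:
\begin{enumerate}
\item[(i)] where $\Omega_\psi$ is finite, the minimizer is unique and $\Omega_\psi$ is strictly convex;
\item[(ii)] $W(Y)=\sup_N[N(Y)-\Omega_\psi(N)]$ for every $Y\in\cS(\psi)$;
\item[(iii)] for stable $Y\in\cS(\psi)$ we have $\Omega_\psi(N_Y)=N_Y(Y)-W(Y)$, and $N_Y$ determines $Y$ up to an additive constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I(N)$ be the infimum on the right-hand side of (\ref{entropy}). It is convex, non-negative and not identically infinite. Give the space of functionals $N$ the topology of pointwise convergence, whose continuous dual is $\cS(\psi)$.

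\textit{The transform of $I$ is $W$.} By (\ref{gibbs}), $\sup_N[N(Y)-I(N)]\leq W(Y)$. The probability measure proportional to $1_{|Y|\leq R}\,\mathrm e^Y\mu$ has a bounded density, so it lies in $\cM$. For it, $\langle Y\rangle-\Ent=\ln\langle1_{|Y|\leq R}\,\mathrm e^Y\rangle_\mu$, which tends to $W(Y)$ as $R\to\infty$. So equality holds.

\textit{$I$ is lower semicontinuous and the infimum is attained.} Both facts follow from this claim: if a net $\nu_\beta\in\cM$ satisfies $\limsup\Ent(\nu_\beta)\leq a<\infty$ and $\langle Y\rangle_{\nu_\beta}\to N(Y)$ for all $Y\in\cS(\psi)$, then some $\nu\in\cM$ has expectation values $N$ and $\Ent(\nu)\leq a$.

Densities of bounded entropy are uniformly integrable. By the Dunford--Pettis theorem, a subnet converges weakly in $L^1(\mu)$ to the density of a probability measure $\nu$. The entropy is weakly lower semicontinuous, so $\Ent(\nu)\leq a$.

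We must show that the expectation values pass to the limit. The entropy alone does not control Wick polynomials of high degree, so we use a constraint of still higher degree. Given $X\in\cS$, take $2K$ greater than its degree and set $Y_K=\wk{|u-c|^{2K}}(1)$. By lemma~\ref{lem:graphs}, $Y_K\in\cS(\psi)$. So, for $\beta$ beyond some $\beta_0$, we have $\Ent(\nu_\beta)+\langle Y_K\rangle_{\nu_\beta}\leq a'$ for a constant $a'$. For $t,R>0$, inequality (\ref{gibbs}) gives
\[
t\,\langle|X|1_{|X|>R}\rangle_{\nu_\beta}\leq a'+\ln\big\langle\exp\big(t|X|1_{|X|>R}-Y_K\big)\big\rangle_\mu.
\]
By lemma~\ref{lem:nelson} and (\ref{mu}), $\mathrm e^{t|X|-Y_K}\leq\mathrm e^{tX-Y_K}+\mathrm e^{-tX-Y_K}$ is $\mu$-integrable. Dominated convergence yields
\[
\limsup_{R\to\infty}\ \sup_{\beta\geq\beta_0}\langle|X|1_{|X|>R}\rangle_{\nu_\beta}\leq\frac{a'+W(-Y_K)}t.
\]
Since $t$ is arbitrary, the left-hand side is zero. Bounded truncations of $X$ pass to the weak limit. Hence $X\in L^1(\nu)$ and $\langle X\rangle_{\nu_\beta}\to\langle X\rangle_\nu$ along the subnet. This proves the claim.

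The Fenchel--Moreau theorem states that a proper, convex, lower semicontinuous function on a locally convex space equals its double Legendre transform. So $I=\Omega_\psi$, which proves (\ref{entropy}) and (ii). Statement (i) follows from the strict convexity of the entropy.

For stable $Y$ we have $\Omega_\psi(N_Y)\geq N_Y(Y)-W(Y)=\Ent(\nu_Y)\geq\Omega_\psi(N_Y)$. So equality holds and $\nu_Y$ is the unique minimizer. Thus $N_Y$ determines $\nu_Y$, and $\nu_Y$ determines $Y$ up to a constant.
\end{proof}

Statement (iii) is the non-perturbative form of the relations $N^I=\delta W/\delta L_I$ and $L_I=\delta\Omega/\delta N^I$. Indeed, it gives $\Omega(N)\geq\Omega(N_Y)+(N-N_Y)(Y)$ for all $N$. In a $P(\varphi)_2$ model, $W$ is analytic on every finite-dimensional space of sources of degree less than $2p$. Its second derivative in the direction $X$ is the variance of $X$ under $\nu_Y$, which is positive unless $X$ is constant.

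In ref.~\cite{master} the improvement term is needed because the matrix of two-point functions is degenerate. The degeneracy comes from descendants and from fields such as $\varphi\,\partial_\mu\partial_\nu\varphi$. Here descendants produce no new source terms, and fields of the second type do not exist as random distributions, by lemma~\ref{lem:list}.

\section{Transformation of the master functional}

Let $\Omega'=\Omega_{\varphi'}$ be the functional that (\ref{omega}) produces from the law of $\varphi'$.

\begin{theorem}
\label{thm:cov}
(i) Let $\varphi'$ be any change of field variables. Then $\cS(\varphi')=\cS$ and $\Omega'=\Omega$. In components, $\varphi'^a$ and the composite fields $\cO'^I$ of $\varphi'$ are finite sums $\varphi'^a=B^a_I\cO^I$ and $\cO'^I=z^I_J\cO^J$, whose coefficients are constants or polynomials in the derivatives, and
\begin{equation}
\Omega'(N')=\Omega(N),\qquad\Phi'^a=B^a_IN^I,\qquad N'^I=z^I_JN^J.
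\label{exact}
\end{equation}
In particular this holds for every redefinition covered by theorem~\ref{thm:class} with trivial $G_F$.

(ii) Let $\varphi'$ satisfy the hypotheses of theorem~\ref{thm:class} with $G_F$ compact. Then $\Omega'$ depends on the expectation values of the invariant composite fields, and
\begin{equation}
\Omega'(N')=\min\big\{\Omega(N):\ N(\wk H(f))=N'(\wk H(f))\text{ for all }H\in\cP^{G_F}\text{ and all }f\big\}.
\label{quot}
\end{equation}
\end{theorem}

\begin{proof}
(i) Composite fields of composite fields are composite fields, so $\varphi$ and $\varphi'$ have the same ones. Hence the two suprema (\ref{omega}) run over the same random variables, with the same $W$. The expansions of $\varphi'^a$ and $\cO'^I$ come from lemma~\ref{lem:list}, and applying $N$ to them gives (\ref{exact}).

(ii) By theorem~\ref{thm:class}, $\cS(\varphi')$ is spanned by the $\wk H(f)$ with $H\in\cP^{G_F}$. A compact group of motions fixes a point $c$, so $|u-c|^2\in\cA(\varphi')$. Thus (\ref{entropy}) holds for both $\Omega$ and $\Omega'$. Minimizing the entropy first at fixed $N$, and then over the $N$ that extend $N'$, gives (\ref{quot}).
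\end{proof}

When $\varphi'=\varphi+b_I\cO^I$, formula (\ref{exact}) is the law (\ref{law}). Now the $b_I$ are finite, and there are no auxiliary parameters to be redefined along with the fields.

\paragraph{Example\newline}

In the free theory let $\varphi'=\varphi+b\wk{\varphi^3}$, and let $N^k$ be the component associated with $\wk{\varphi^k}$. Then $\Phi'=\Phi+bN^3$. The functional $\Omega'$ is strictly convex and determines $W$, although $\Gamma'\equiv0$.

For $\varphi'=\varphi+b\wk{\varphi^2}$, the variables of $\Omega'$ are instead the expectation values of $\wk{(\varphi+1/(2b))^{2k}}$. It is obtained from $\Omega$ by minimizing over those of the odd powers. In this case the invertible perturbative law is replaced by the projection (\ref{quot}).

\section{Recovering $\Gamma$ and the improved functional}

The $\Gamma$-functionals of all frames are restrictions of $\Omega$. Let $\varphi'$ be any family (\ref{redef}). Suppose that $Y=\varphi'(J')$ is stable, and let $\Phi'$ be the expectation value of $\varphi'$ under $\nu_Y$. Then
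\begin{equation}
\Gamma'(\Phi')=\min\{\Omega(N):\ B^a_IN^I=\Phi'^a\}.
\end{equation}
Indeed, $\Omega(N)\geq\Gamma'(\Phi')$ for all such $N$, because the supremum that defines $\Gamma'$ runs over fewer sources. On the other hand, $\Omega(N_Y)=\int J'\Phi'-W(Y)\leq\Gamma'(\Phi')$.

The improved functional of ref.~\cite{master} also acquires a non-perturbative meaning. Take $A=\mathrm{diag}(a_I)$ with $a_I>0$, $I\geq1$, and include no other terms non-linear in $L$. As in that paper, give $\varphi$ a separate source $J$, and define
\[
\Omega_A(\Phi,N)=\sup_{J,L}\Big[\int J\Phi+\int L_IN^I-W(J,L)-\sum_I\frac1{2a_I}\int L_I^2\Big].
\]
Then
\begin{equation}
\Omega_A(\Phi,N)=\min\Big\{\Omega(M)+\frac12\sum_Ia_I\|N^I-M^I\|^2_{L^2}:\ M^i=\Phi_i,\ i=1,\ldots,n\Big\}.
\label{moreau}
\end{equation}
To see this, note that the right-hand side is the infimal convolution of two non-negative convex functions. The first is $\Omega$ with the constraint $M^i=\Phi_i$. It is lower semicontinuous, and its transform is $W(J,L)$ by theorem~\ref{thm:master}. The second is the quadratic form, whose transform is the improvement term. Its sublevel sets are balls of a Hilbert space, hence compact for pointwise convergence. So the convolution is lower semicontinuous, its infimum is attained, and its transform is the sum of the two transforms. The Fenchel--Moreau theorem gives (\ref{moreau}).

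Thus $\Omega_A$ is a smoothed version of $\Omega$. When $a_I=a\to\infty$ and $N^i=\Phi_i$, it increases to $\Omega(N)$, as one sees by exchanging the two suprema. The proper fields of ref.~\cite{master} are realized as $\cO^I+\zeta^I$, where the $\zeta^I$ are independent white noises with covariance $\delta(x-y)/a_I$.

\section{Other dimensions}

All the results hold for a single scalar field on a four-dimensional torus with the higher-derivative kinetic operator $(-\Delta+m^2)^2$. Formula (\ref{cov}) holds there with $\kappa(x)=-\ln|x|/(8\pi^2)$, whose Fourier transform is $|\xi|^{-4}$ away from the origin. The estimates of appendix A hold with the propagator $(p^2+m^2)^{-2}$.

Only the end of lemma~\ref{lem:list} needs a different argument. At fixed $p_1+p_2$, square integrability now allows $q$ to be an affine function of $p_1$. For one component, $q$ is symmetric under $p_1\leftrightarrow p_2$, so it is again constant. The other proofs are unchanged.

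The ordinary free field in $D\geq4$ behaves differently. There $\sum_p|q(p)|^2(1+|p|)^{-4}$ diverges for every non-zero polynomial $q$. The proof of lemma~\ref{lem:list} then shows that every composite field in the sense of (\ref{comp}) is affine in $\varphi$. Non-linear changes of variables in those dimensions therefore cannot be local polynomial maps between random distributions, and they require a different framework.

\section{Conclusions}

For two-dimensional scalar theories in finite volume, the master functional exists beyond perturbation theory and needs no improvement term. It is the least relative entropy compatible with given expectation values of all local composite fields. It is a scalar, with a linear transformation law, under every local polynomial change of variables. The $\Gamma$-functional has no such property under any transformation law.

Which redefinitions are changes of variables is decided by symmetry. The short-distance fluctuations of $\wk{F(\varphi)}$ reveal all the contractions of the derivatives of $F$, and these determine the field up to the Euclidean motions that preserve $F$. Classical invertibility is not necessary, and perturbative invertibility is not sufficient.

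The classification is complete for redefinitions without derivatives. With derivatives we have not decided the cases that violate condition (ii), such as $\partial_1\varphi+\wk{\varphi^3}$, although theorem~\ref{thm:cov}(i) applies to those among them that are invertible. We have not treated infinite volume, fermions or gauge fields.

\appendix
\section{Two estimates}

Both estimates are of a standard type \cite{nelson,simon}. We include the proofs because we need several components and position-dependent coefficients. Let $\varphi_\Lambda$ be the field with momenta restricted to $|p|\leq\Lambda$.

\begin{lemma}
\label{lem:shift}
Let $k\geq1$, $0<s<1/k$ and $X=\int f(x)\wk{\varphi_{i_1}(x)\cdots\varphi_{i_k}(x)}\,\dd x$. Moving the $j$th factor to $x+y_j$, with all $|y_j|\leq\eta$, changes $X$ by at most $c\,\eta^s\|f\|_{L^2}$ in $L^2(\mu_0)$. Replacing $\varphi$ by $\varphi_\Lambda$ changes it by at most $c\,\Lambda^{-s}\|f\|_{L^2}$.
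\end{lemma}

\begin{proof}
The squared norm of the difference is at most a constant times
\[
\sum_{p_1,\ldots,p_k}|\hat f(p_1+\cdots+p_k)|^2\,|D|^2\prod_j\frac1{p_j^2+m^2},
\]
where $D=\exp(i\sum p_j\cdot y_j)-1$ in the first case, and $D$ is the indicator of $\max|p_j|>\Lambda$ in the second. In both cases $|D|^2\leq4\eta^{2s}\prod_j(1+|p_j|)^{2s}$, with $\eta=1/\Lambda$ in the second. The sequence $\omega(p)=(1+|p|)^{2s}/(p^2+m^2)$ belongs to $\ell^{k/(k-1)}$ for $s<1/k$. By Young's inequality its $k$-fold convolution is bounded. Summing over the total momentum gives the result.
\end{proof}

\begin{lemma}[Nelson]
\label{lem:nelson}
Let $Q$ be a positive definite form of degree $2K$, and let $X$ be a source term of lower degree. Then $\exp(-\wk Q(1)+X)\in L^q(\mu_0)$ for all $q<\infty$.
\end{lemma}

\begin{proof}
Put $Y=\wk Q(1)-X$, and let $Y_\Lambda$ be its cutoff version. The variance $c_\Lambda$ of $\varphi_\Lambda(x)$ is $O(\ln\Lambda)$. The integrand of $Y_\Lambda$ is $Q(\varphi_\Lambda)$ plus monomials of degree $d<2K$, multiplied by bounded functions and by factors $c_\Lambda^j$ with $d+2j\leq2K$. Positivity of $Q$ gives $Y_\Lambda\geq-c(\ln\Lambda)^K$ for large $\Lambda$.

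By hypercontractivity, a variable $\Xi$ in the chaoses of order at most $2K$ satisfies $\mu_0(|\Xi|>t\|\Xi\|_2)\leq\exp(-c't^{1/K})$ for $t\geq2$ \cite[chapter 6]{janson}. By lemma~\ref{lem:shift}, $\|Y-Y_\Lambda\|_2\leq c\Lambda^{-s}$. Hence
\[
\mu_0\big(Y<-c(\ln\Lambda)^K-1\big)\leq\mu_0(|Y-Y_\Lambda|>1)\leq\exp(-c''\Lambda^{s/K}).
\]
So $\mu_0(Y<-t)$ decays faster than any exponential of $t$.
\end{proof}

\section{Graph contractions and invariants}

The graphs in (\ref{contr}) have no line from a vertex to itself, because of Wick ordering. Also, the symmetry group acts by affine maps and need not be compact. The first part of the following proof removes these two obstacles. The second part adapts the known argument for subgroups of the orthogonal group \cite{schrijver,draisma}.

\begin{theorem}
\label{thm:alg}
For every finite family $F=(F^a)$ in $\cP$ there is a subgroup $G'\subset G_F$, generated by compact subgroups, such that $\cC(F)=\cP^{G_F}=\cP^{G'}$. If no $w\neq0$ satisfies $w\cdot\nabla F^a=0$ for all $a$, then $|u-c|^2\in\cC(F)$ for some $c$.
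\end{theorem}

\begin{proof}
Contractions commute with Euclidean motions, so $\cC(F)\subset\cP^{G_F}$. It suffices to find $G'$ with $\cP^{G'}\subset\cC(F)$.

Call a tensor-valued polynomial a \textit{covariant} if it is a linear combination of products of tensors $\nabla^jF^a(u)$, in which some pairs of indices belonging to different factors are contracted and the remaining indices are taken in any order. The scalar covariants, including the empty product, form $\cC(F)$. Covariants are closed under tensor products, and under contractions of indices of one covariant with indices of another.

\textit{Step 1: a projector and a centre.} Suppose that we have an orthogonal projector $\Pi$ and a vector $c$ in its range, such that the constant tensor $\Pi$ and the vector $v(u)=\Pi u-c$ are covariants. We can start from $\Pi=0$, $c=0$. By Taylor's formula,
\[
T^a_k(u)\equiv(\nabla^kF^a)\big(c+(1-\Pi)u\big)=\sum_j\frac{(-1)^j}{j!}\nabla^{k+j}F^a(u)\cdot v(u)^{\otimes j}
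\]
is a covariant. Write $T_k$ for the family $(T^a_k)_a$.

Suppose that some $T_k$ is not constant, and take the largest such $k$. The gradient of $T_k$ is $T_{k+1}$ with one index multiplied by $1-\Pi$, which is a constant covariant $B\neq0$. Thus
\[
T_k(u)=T_k(0)+Bu,\qquad B\Pi=0.
\]
The non-zero symmetric matrix $M=B^{\mathsf T}B$ is a constant covariant. So is its pseudo-inverse $M^+$, which is a polynomial in $M$ without constant term. Then $\Pi_1=M^+M$ is a covariant, and is a non-zero orthogonal projector with $\Pi_1\Pi=0$. Moreover,
\[
M^+B^{\mathsf T}T_k(u)=\Pi_1u-c_1,\qquad c_1=-M^+B^{\mathsf T}T_k(0),
\]
is a covariant, and $c_1$ lies in the range of $\Pi_1$. We may therefore replace $(\Pi,c)$ by $(\Pi+\Pi_1,c+c_1)$.

The rank of $\Pi$ increases each time, so after at most $n$ steps all the $T_k$ are constant. Let $E$ be the range of the final $\Pi$. The Taylor coefficients of $F$ at $c+w$ do not depend on $w\in E^\perp$, so $F$ is invariant under translations along $E^\perp$. The tensors $t^a_k=\nabla^kF^a(c)$ are constant covariants in $E^{\otimes k}$, and $F^a(u)=\sum_kt^a_k\cdot v(u)^{\otimes k}/k!$. If $F$ has no direction of translation invariance, then $E=\R^n$ and $|u-c|^2=v\cdot v\in\cC(F)$. This proves the last statement.

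Let $t$ be the family of the $t^a_k$ with $k\leq\deg F$, and let $K$ be its stabilizer in $O(E)$. Let $G'$ be generated by $K$, acting around $c$, and by all the motions of $E^\perp$. Then $G'\subset G_F$. Motions are products of reflections, so $G'$ is generated by compact subgroups. Its invariants are the polynomials $h(v(u))$, where $h$ is a $K$-invariant polynomial on $E$.

\textit{Step 2: the invariants of $K$.} Let $\mathcal V$ be the space of homogeneous polynomials of a given degree on $E$, with an $O(E)$-invariant inner product. Consider the $O(E)$-equivariant polynomial maps from families of tensors $\tau$, of the same type as $t$, to $\mathcal V$. Their values at $\tau=t$ form a subspace $\mathcal Z\subset\mathcal V^K$. We claim that $\mathcal Z=\mathcal V^K$.

Let $h\in\mathcal V^K$ be orthogonal to $\mathcal Z$. For every polynomial $\eta(\tau)$, the map $\tau\mapsto\int_{O(E)}\eta(R\tau)R^{-1}h\,\dd R$ is equivariant. Hence
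\[
\int_{O(E)}\eta(Rt)\,(Rh,h)\,\dd R=0.
\]
Since $h$ is $K$-invariant, $(Rh,h)$ is a continuous function of the point $Rt$ of the compact orbit of $t$. By the Stone--Weierstrass theorem it vanishes identically. Taking $R=1$ gives $h=0$, which proves the claim.

So every $K$-invariant polynomial has the form $h(v)=q(t,v)$, where $q(\tau,v)$ is an $O(E)$-invariant polynomial. By the first fundamental theorem for the orthogonal group \cite{weyl}, $q$ is a linear combination of complete contractions of copies of $\tau$ and $v$ with the metric of $E$. That metric is the covariant $\Pi$. Every contraction, even one between two indices of the same tensor, can therefore be written as a contraction with a separate copy of $\Pi$. Thus $h(v(u))$ is a scalar covariant, and $\cP^{G'}\subset\cC(F)$.
\end{proof}

\end{document}
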